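\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\e}{\mathbf e}
\newcommand{\new}{\operatorname{new}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Eta-quotients and Lambert series]{Finiteness of Lambert series identities for eta-quotients and diagonal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eta-quotients, Lambert series, quadratic forms, newforms, lacunarity}
\subjclass[2020]{Primary: 11F20, 11F30; Secondary: 11E25, 11F27, 11F33}

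\begin{abstract}
We prove that, up to rescaling, only finitely many eta-quotients of integral weight are Eisenstein series, that is, modular Lambert series. Neither the weight nor the level is restricted. The same holds when a bounded number of cusp newforms may be added to the Lambert series. In each fixed weight, the number of newforms needed is at least a power of the level. These results apply to all diagonal quadratic forms in an even number of variables. Using the recently announced zero-free half-plane for Dirichlet $L$-functions, we also show that in each weight $k\ge2$ all but finitely many primitive lacunary eta-quotients are products of two unary theta series.
\end{abstract}

\maketitle

\section{Introduction}

An eta-quotient is a finite product
\[
f(z)=\prod_d\eta(dz)^{r_d},\qquad \eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad q=e^{2\pi iz},
\]
with $r_d\in\Z$. Its weight is $k=\frac12\sum r_d$, and its level $N$ is the least common multiple of the $d$ with $r_d\ne0$. It is \emph{primitive} if these $d$ have no common factor, and \emph{holomorphic} if it has no pole at a cusp. Every eta-quotient is a rescaling $f(tz)$ of a primitive one.

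Many classical theorems on the representation of integers say that an eta-quotient equals a Lambert series. Jacobi's two-square theorem and Ramanujan's formula for $5$-cores read
\[
\frac{\eta(2z)^{10}}{\eta(z)^4\eta(4z)^4}=1+4\sum_{n\ge1}\frac{q^n}{1+q^{2n}},\qquad
\frac{\eta(5z)^5}{\eta(z)}=\sum_{n\ge1}\Bigl(\frac n5\Bigr)\frac{q^n}{(1-q^n)^2}.
\]
Berkovich and Yesilyurt \cite{BY} derived further identities of this kind from Ramanujan's work, for forms such as $x^2+5y^2$ and $x^2+5(y^2+z^2+w^2)$. For $x^2+27y^2$ their formula needs one cusp form, $\eta(6z)\eta(18z)$, which carries Euler's cubic residue condition. Each of these formulas has the shape
\begin{equation}\label{shape}
\text{eta-quotient}=\text{Eisenstein series}+\text{a few newforms}.
\end{equation}
We write $\new(f)$ for the number of newforms that $f$ requires. A newform and its rescalings count once, and Eisenstein series are not counted at all.

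It is natural to ask whether the supply of such identities runs out. For $x^2+ny^2$ without cusp forms, this is the finiteness of Euler's idoneal numbers, proved by Chowla \cite{Ch}. Rankin \cite{Ra} treated sums of squares. As far as we recall, Kogan and Mirsalikhov, and Peters, obtained finiteness results for quadratic forms whose theta series is Eisenstein; we have not been able to consult their papers. Eta-quotients that are single eigenforms were classified, under further hypotheses, in \cite{DKM} and \cite{Ma}. Eta-quotients that are Eisenstein series were studied at level $12$ by Williams \cite{Wi}, and at restricted levels by Aygin \cite{Ay} and by Akbary and Aygin \cite{AA}, who treat prime powers. Mersmann's theorem \cite{Me,Bh} says that in each weight there are finitely many primitive irreducible holomorphic eta-quotients. It leaves open both the weight and the infinitely many products of their rescalings.

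Our main result (Theorem \ref{main}) answers the question for all integral weights and all levels at once.
\bigskip

\textit{For every $r\ge0$, only finitely many primitive holomorphic eta-quotients of integral weight satisfy $\new(f)\le r$. In particular, only finitely many are modular Lambert series.}
\bigskip

In a fixed weight we prove more (Theorem \ref{level}).
\bigskip

\textit{A primitive holomorphic eta-quotient of integral weight $k$ and large level $N$ has $\new(f)\ge N^{\delta}$, where $\delta>0$ depends only on $k$.}
\bigskip

Explicit formulas also exist when all the newforms in \eqref{shape} have complex multiplication (CM), however many there are. Serre \cite{Se85} showed that an even power $\eta^r$, $r>0$, is lacunary exactly for $r=2,4,6,8,10,14,26$. Special families of eta-quotients are treated in \cite{GR,CGR}, and the odd powers in \cite{Wa}. Theorem \ref{lac} covers every level.
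\bigskip

\textit{In each integral weight $k\ge2$, all but finitely many primitive lacunary holomorphic eta-quotients are products of two unary theta series.}
\bigskip

This last statement relies on the zero-free half-plane announced in the preprint \cite{OAI}. The first two use only classical published results.

Section 2 contains notation and four lemmas.

In Section 3 we bound the weight, using modular forms modulo a prime and the integrality of the $r_d$. In Section 4 we bound the level, by locating nonzero coefficients at a well chosen cusp. Section 5 combines the two bounds and applies them to quadratic forms. Section 6 concerns lacunarity, and Section 7 lists what remains open.

\section{Definitions and Useful Lemmas}

Put $\e(z)=e^{2\pi iz}$ and $\zeta_M=\e(1/M)$. An \emph{exponent} of a series $\sum a(n)q^n$ is an $n$ with $a(n)\ne0$. For a prime $\ell$ clear from the context, let
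\[
U\sum a(n)q^n=\sum a(\ell n)q^n,\qquad V\sum a(n)q^n=\sum a(n)q^{\ell n}.
\]
For a given modulus, $P_x$ keeps the terms whose exponent is congruent to $x$. Half-integral weight is meant in Shimura's sense \cite{Sh}.

Let $f$ be a holomorphic eta-quotient of integral weight $k\ge1$ and level $N$. Then
\[
F(z)=f(24z)\in M_k(\Gamma_0(576N),\chi)
\]
with $\chi$ real, and $F$ has integer coefficients. We define $\new(f)=\new(F)$ as the number of newforms $g$ such that some $g(tz)$ occurs in the cuspidal part of $F$. This number is unchanged by rescaling and by Fricke involutions, and $U$ does not increase it.

The Eisenstein series of weight $k$ are the modular forms of weight $k$ of the shape
\begin{equation}\label{lambert}
c_0+\sum_{m,n\ge1}\phi(m,n)m^{k-1}q^{mn/t},\qquad \phi(-m,-n)=(-1)^k\phi(m,n),
\end{equation}
with $\phi$ periodic in both variables. We call these \emph{modular Lambert series}.

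For a nonzero form $h$ of weight $k$ and $\gamma=\mat abcd\in\SL(\Z)$, let $\nu_h(\gamma)$ be the least exponent of $h|\gamma$. This depends only on $\gamma$ modulo the level, so it has a mean value $\langle\nu_h\rangle$. The valence formula says that $\langle\nu_h\rangle\le k/12$, with equality exactly when $h$ has no zero in the upper half-plane. For an eta-quotient,
\begin{equation}\label{order}
\nu_f(\gamma)=\frac1{24}\sum_t r_t\frac{\gcd(c,t)^2}{t}.
\end{equation}

Let $\sigma_u$ be the automorphism $\zeta_L\mapsto\zeta_L^u$. Suppose that $F$ has integral weight, level $L$ and rational coefficients. By a theorem of Shimura \cite[\S3]{BN}, $F|\gamma$ has coefficients in $\Q(\zeta_L)$, and
\begin{equation}\label{galois}
\sigma_u(F|\gamma)=F|\gamma',\qquad \gamma'\equiv\mat a{ub}{c/u}d\pmod L .
\end{equation}
Write $F|\gamma=\sum_e A(e)q^e$, where $e\in\frac1L\Z$. For $(n,L)=1$, say that $n$ \emph{divides} $e$ if $n\mid Le$. If $F\in M_k(\Gamma_0(L),\chi)$, then
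\begin{equation}\label{hecke}
(T_nF)|\gamma=\sum_{uv=n}\chi(u)u^{k-1}\sum_{v\mid e}\sigma_{u/v}(A(e))\,q^{ue/v}.
\end{equation}
To see this, change $\gamma$ modulo $L$ so that $\gamma\equiv1\pmod n$. Then use the Hecke representatives $\mat u{Lj}0v$ and apply \eqref{galois}.

A form is \emph{of theta type} if it is a linear combination of unary theta series $\sum_{y\in\Z}\psi(y)y^\epsilon q^{ay^2}$, with $\psi$ periodic, $a>0$ rational and $\epsilon\in\{0,1\}$. This class is stable under $\GL^+(\Q)$. A form on $\Gamma_1(Q)$ is \emph{thin} if it is such a combination with every $a$ dividing $Q$.

In the next three lemmas $4\mid Q$ and $\kappa\in\frac12\Z$.

\begin{lemma}\label{classes}
Let $G\neq0$ be weakly holomorphic of weight $\kappa$ on $\Gamma_1(Q)$, and let $(t,Q)=1$. For $\gamma=\mat abcd\in\Gamma_0(Qt^2)$ and $x$ modulo $t$,
\[
(P_xG)|\gamma=P_{a^2x}(G|\gamma).
\]
Hence the set of classes modulo $t$ containing an exponent of $G$ is stable under squares of units. If $G$ is holomorphic and $\kappa>0$, each such class contains an exponent $\ll_\kappa Q^2t^3$, and $G$ has a positive exponent $\ll_\kappa Q^2$.
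\end{lemma}

\begin{proof}
The matrix $\mat1{j/t}01\gamma\mat1{-jd^2/t}01$ lies in $\Gamma_0(Q)$. It has the same diagonal modulo $Q$, and the same theta multiplier, as $\gamma$. This gives the identity. So $P_xG$ is modular on $\Gamma_0(Qt^2)\cap\Gamma_1(Qt)$, which has index at most $Q^2t^3$, and the valence formula bounds its least exponent. For the last claim, apply the valence formula to $G(z)-G(2z)$.
\end{proof}

\begin{lemma}\label{missing}
Let $G\ne0$ be weakly holomorphic of weight $\kappa$ on $\Gamma_0(Q)$, with a character, and let $\ell\nmid Q$ be a prime, $\ell\ge5$. Then $UG\ne0$. If $G$ is nonconstant and some class modulo $\ell$ contains no exponent of $G$, then $\kappa\notin\Z$ and $UG=cVG$ with $c\neq0$. A nonconstant $G$ is not a series in $q^\ell$.
\end{lemma}

\begin{proof}
The group $\Gamma(Q)/\Gamma(Q\ell)=\SL(\mathbb F_\ell)$ acts on the modular function $\varphi=G(z/\ell)/G(z)$. The lower triangular subgroup acts on $\varphi$ by $(d/\ell)^{2\kappa}$. So the span $W$ of the translates is a quotient of the induced representation $\mathrm{Ind}$, of dimension $\ell+1$. Up to scalars, the translates are
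\[
G((z+j)/\ell)/G(z)\quad(0\le j<\ell)\qquad\text{and}\qquad\varphi_\infty=G(\ell z)/G(z).
\]
The upper unipotent group $\mathcal U$ fixes $\varphi_\infty$. The $\mathcal U$-isotypic components of $\varphi$ are the functions $(P_xG)(z/\ell)/G(z)$, and the invariant one is $UG/G$. If the $\ell+1$ translates are independent, all these components are nonzero and we are done.

Suppose they are dependent. The $\mathcal U$-invariants of $\mathrm{Ind}$ have dimension two, and every constituent of $\mathrm{Ind}$ has a nonzero invariant. So the invariants of $W$ are spanned by $\varphi_\infty$, and $UG=cVG$. If $c=0$, then $\varphi\perp\varphi_\infty$ for an invariant inner product. By double transitivity all the translates would be orthogonal, hence independent. Thus $c\ne0$.

If $G$ is a series in $q^\ell$, the relation $UG=cVG$ gives $G=cV^2G$, so $G$ is constant. Finally let $\kappa\in\Z$ and $G$ be nonconstant. Then $\mathrm{Ind}$ is the sum of the trivial and Steinberg representations, and $W$ is not trivial by what we just showed. Hence $W$ contains every nontrivial character of $\mathcal U$, and no class is missed.
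\end{proof}

The Hecke operator argument in the next lemma follows an idea of Bruinier \cite{Br}.

\begin{lemma}\label{thin}
Let $\Theta$ be a holomorphic form of weight $\kappa>0$ on $\Gamma_1(Q)$. If $\Theta$ is not thin, it has an exponent in every class modulo every prime $\ell\nmid Q$, $\ell\ge5$.
\end{lemma}

\begin{proof}
Suppose a class is missed. By Lemma \ref{classes} the diamond operators commute with the $P_x$, so we may assume that $\Theta\neq0$ has a character $\chi$. By Lemma \ref{missing}, $\kappa\notin\Z$ and $U\Theta=cV\Theta$. For $\kappa=\frac12$ the form is thin by Serre and Stark \cite{SS}, so let $\kappa\ge\frac32$.

The missed class is nonzero, so $\Theta$ misses all residues or all nonresidues. Its twist by $(\cdot/\ell)$ is therefore $\pm(\Theta-VU\Theta)=\pm(\Theta-cV^2\Theta)$. Shimura's formula for $T(\ell^2)$ gives, with $\omega=\pm\chi(\ell)$,
\[
T(\ell^2)\Theta=(c+\omega\ell^{\kappa-3/2})\Theta+\omega\ell^{\kappa-3/2}(\omega\ell^{\kappa-1/2}-c)V^2\Theta .
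\]
By Lemma \ref{missing}, $V^2\Theta$ is not of level $Q$. So $c=\omega\ell^{\kappa-1/2}$, and the eigenvalue of $\Theta$ has modulus $(\ell+1)\ell^{\kappa-3/2}$.

At the cusps with denominator divisible by $\ell$, the constant terms of $V\Theta$ run through all constant terms of $\Theta$, while those of $U\Theta$ are averages of them, up to roots of unity. Since $|c|>1$, the form $\Theta$ is cuspidal. On the orthogonal complement of the thin cusp forms, the Shimura lift is cuspidal \cite{Sh,Ci}, so the eigenvalues have modulus at most $2\ell^{\kappa-1}$ by Deligne's bound. This is less than $(\ell+1)\ell^{\kappa-3/2}$. Hence $\Theta$ is thin.
\end{proof}

The last lemma is the Wronskian argument of Brownawell and Masser \cite{BM}.

\begin{lemma}\label{wronski}
Let $h_1,\dots,h_n$ be modular forms of integral weight $k$ without zeros in the upper half-plane. Suppose they are linearly dependent, but no proper subfamily is. Then $\langle\nu_{h_1}-\min_i\nu_{h_i}\rangle\le n^2/12$.
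\end{lemma}

\begin{proof}
Up to a constant, any $n-1$ of the forms have the same nonzero Wronskian. It is a form of weight $(n-1)(k+n-2)$, and its order is at least $\sum_i\nu_{h_i}-\min_i\nu_{h_i}$. Taking means gives $nk-12\langle\min_i\nu_{h_i}\rangle\le(n-1)(k+n-2)$. Now use $\langle\nu_{h_1}\rangle=k/12$.
\end{proof}

\section{The Weight of an Eta-Quotient with Few Newforms}

\begin{theorem}\label{weight}
For each $r\ge0$ there is an effective constant $K(r)$ such that every holomorphic eta-quotient of integral weight $k$ with $\new(f)\le r$ has $k\le K(r)$.
\end{theorem}

Assume $k\ge3$. Call a prime $\ell\ge5$ \emph{suitable} if $\ell-1$ divides neither $2k$ nor $2k-2$. Let $\mu_\ell(h)$ be the mean of $\nu_h(\gamma)$ over the $\gamma$ with $\ell^2\mid c$. These $\gamma$ have density $1/(\ell(\ell+1))$.

We need the following facts about modular forms modulo $\ell$ on $\Gamma_1(M)$, where $M\ge5$ and $\ell\nmid M$; see \cite{Se73,Ka,Gr}. A nonzero form $g$ has a filtration $w(g)$, the least weight in which its $q$-expansion occurs. All weights in which it occurs agree modulo $\ell-1$. Its mean order at the cusps is at most $w(g)/12$. With $\theta=q\,d/dq$,
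\begin{equation}\label{filt}
w(\theta g)\le w(g)+\ell+1,\qquad w(Vg)=\ell w(g),\qquad VUg=g-\theta^{\ell-1}g .
\end{equation}
Moreover, let $h\in M_k(\Gamma_0(\ell M),\chi)$ have $\ell$-integral coefficients, and let the $\ell$-part of $\chi$ be $(\cdot/\ell)^\epsilon$. Then $h$ reduces to a form $\bar h$ on $\Gamma_1(M)$ of weight congruent to $k+\epsilon(\ell-1)/2$. The expansions of $\bar h$ at the cusps are the reductions of those of $h$ at the cusps with $\ell\mid c$. In particular $\mu_\ell(h)\le w(\bar h)/12$ if $\bar h\neq0$.

\begin{lemma}\label{eis}
Let $\ell$ be suitable and $\chi$ real. Every nonzero Eisenstein series $h\in M_k(\Gamma_0(\ell M),\chi)$ has $\mu_\ell(h)\le\ell(\ell+1)/12$.
\end{lemma}

\begin{proof}
Identify $\mathbb C$ with $\overline\Q_\ell$, and let $\|h\|$ be the largest $\ell$-adic absolute value of a coefficient. Write $\chi=\chi_M\xi$, where $\xi$ is a character modulo $\ell$, so $\xi(\ell)=0$. Let $E_{\psi_1,\psi_2}$ be the Eisenstein series with $n$th coefficient $\sum_{d\mid n}\psi_1(n/d)\psi_2(d)d^{k-1}$. The Eisenstein space is $\mathcal E_0\oplus\mathcal E_1$, with respective bases
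\[
E_{\psi_1,\psi_2\xi}(tz)\qquad\text{and}\qquad E_{\psi_1\xi,\psi_2}(tz).
\]
Here $\psi_1,\psi_2$ are primitive, $\psi_1\psi_2=\chi_M$, and $t$ times the product of their conductors divides $M$. The respective $U$-eigenvalues are $\psi_1(\ell)$ and $\psi_2(\ell)\ell^{k-1}$. The projector $\lim U^{n!}$ onto $\mathcal E_0$ has norm at most $1$. It therefore suffices to prove $w(\bar h)\le\ell(\ell+1)$ for $h$ of norm $1$ in either summand.

On $\mathcal E_0$ the operator $U$ has norm at most $1$ and unit determinant, so it is an isometry. It is thus bijective on the space of reductions. By \eqref{filt}, the largest filtration $w$ in this space satisfies $\ell w\le w+\ell^2-1$, so $w\le\ell+1$. This settles $\mathcal E_0$.

Next, no $g\in\mathcal E_0$ of norm $1$ has $\theta\bar g=0$. Otherwise $\bar g=VU\bar g$, so $w(\bar g)\in\{0,\ell\}$. This would give $k+\epsilon(\ell-1)/2\equiv0$ or $1\pmod{\ell-1}$, but $\ell$ is suitable. So the norm of $g\in\mathcal E_0$ is attained at an exponent prime to $\ell$.

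Define $J:\mathcal E_1\to\mathcal E_0$ by $JE_{\psi_1\xi,\psi_2}(tz)=\xi(t)E_{\psi_1,\psi_2\xi}(tz)$. For $h\in\mathcal E_1$ and $\ell\nmid n$, the coefficient of $q^{\ell^jn}$ in $h$ is $\xi(n)$ times the coefficient of $q^n$ in $(\chi_M(\ell)\ell^{k-1}U^{-1})^jJh$. Also $h$ has no constant term. Hence $\|h\|=\|Jh\|$. If this norm is $1$, then $\bar h$ is the twist of $\overline{Jh}$ by $\xi$, namely $\theta^{\ell-1}\overline{Jh}$ or $\theta^{(\ell-1)/2}\overline{Jh}$. So $w(\bar h)\le\ell(\ell+1)$.
\end{proof}

\begin{lemma}\label{end}
Let $f$ be a holomorphic eta-quotient of weight $k$ with $\new(f)\le r$. If $\ell$ is suitable and $\ell^3$ does not divide the level, then $\mu_\ell(F)\le\ell^{9r+7}$.
\end{lemma}

\begin{proof}
View $F$ in $M_k(\Gamma_0(\ell^2M),\chi)$ with $\ell\nmid M$. On the span of the rescalings of one newform in this space, $U$ satisfies a polynomial of degree at most $3$. Also $U$ lowers the level to $\ell M$. So there is a monic polynomial $P$ of degree $R\le3r+1$ such that $h=P(U)F$ is an Eisenstein series of level $\ell M$.

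The form $U^jF$ lies in the span $W_j$ of the forms $F|\mat1{Mb}0{\ell^j}$, $0\le b<\ell^j$. If $\gamma$ has first column $(a,c)$ with $\ell^2\mid c$, then $\mat1{Mb}0{\ell^j}\gamma=\gamma'\mat1*0{\ell^j}$, where $\gamma'\in\SL(\Z)$ has lower left entry $\ell^jc$. By \eqref{order}, each of these forms has order exactly $\ell^{-j}\nu_F(\gamma)$ at such a $\gamma$. If $h\ne0$, Lemma \ref{eis} now gives $\mu_\ell(F)\le\ell^{R+2}$.

Suppose $h=0$. Write $F=F_0\cdot VH$, where $F_0$ collects the factors $\eta(24dz)$ with $\ell\nmid d$. Then $UF=UF_0\cdot H\ne0$ by Lemma \ref{missing}. On $M_k(\Gamma_0(\ell M),\chi)$ all eigenvalues of $U$ are nonzero, by Atkin--Lehner theory. So every $U^jF$ is nonzero, and the sum $W_0+\dots+W_R$ is not direct.

Choose a basis of each $W_j$ from the forms above, and take a minimal dependent subfamily of their union. It has at most $\ell^{R+1}$ members, and it contains forms from two spaces $W_j,W_{j'}$ with $j<j'$. Their orders differ by at least $\ell^{-R}\nu_F(\gamma)$ when $\ell^2\mid c$. Lemma \ref{wronski} gives
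\[
\frac{\ell^{-R}\mu_\ell(F)}{\ell(\ell+1)}\le\frac{\ell^{2R+2}}{12}.
\]
Hence $\mu_\ell(F)\le\ell^{3R+4}\le\ell^{9r+7}$.
\end{proof}

\begin{lemma}\label{cube}
Among the primitive holomorphic eta-quotients of weight $k$ with $\new(f)\le r$, let $f$ have the least level $N$. Then $\ell^3\nmid N$ for every prime $\ell\ge5$ with $\ell>2r+1$.
\end{lemma}

\begin{proof}
Suppose $576N=\ell^mM$ with $m\ge3$ and $\ell\nmid M$. Write $F=F_0\cdot VH$ as above. Since $f$ is primitive, $F_0$ is nonconstant. If $F_0$ missed a class modulo $\ell$, Lemma \ref{missing} would give $UF=c\,VF_0\cdot H$. This is a multiple of $f_1(24z)$, where $f_1$ is a holomorphic eta-quotient of weight $k$, of level dividing $N/\ell$, with $\new(f_1)\le r$. That contradicts minimality. So $P_xF=P_xF_0\cdot VH\ne0$ for every $x$ modulo $\ell$. The same applies to $F|W$, where $W$ is the Fricke involution of level $\ell^mM$.

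The function $\varphi=P_1F/F=P_1F_0/F_0$ is invariant under $\mat10{\ell^2M}1$ by Lemma \ref{classes}. As $m\ge3$, it follows that $\varphi(Wz)$ is a series in $q^\ell$. Therefore
\begin{equation}\label{joint}
P_y\bigl((P_1F)|W\bigr)=\varphi(Wz)\,P_y(F|W)\ne0\qquad\text{for every }y.
\end{equation}

We now pass to the adelic lift of $F$. Let $K$ be the group of all $\mat abcd\in\GL(\Q_\ell)$ with $a,d\in1+\ell\Z_\ell$, $b\in\ell^{-1}\Z_\ell$ and $c\in\ell^{m-1}\Z_\ell$. Reducing $(\ell b,\ell^{1-m}c)$ modulo $\ell$ gives a homomorphism $K\to\mathbb F_\ell^2$, whose kernel $K_0$ fixes $F$. The quotient is generated by $\mat1{1/\ell}01$ and $\mat10{\ell^{m-1}M}1$. These matrices lie in the level subgroup at all other primes, so their classical action is inverse to their action through $K$. Thus \eqref{joint} says the following. For some $x\ne0$ and every $y$, the component $F_{x,y}$ of $F$ on which $K$ acts by $\e((x\ell b+y\ell^{1-m}c)/\ell)$ is nonzero.

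We claim that $F_{x,y}$ is cuspidal when $xy$ is a nonresidue. If its constant term is nonzero at some point, the character must be trivial on the intersection of $K$ with a unipotent group
\[
\left\{\mat{1-tuv}{tu^2}{-tv^2}{1+tuv}:t\in\Q_\ell\right\},\qquad (u,v)\ne(0,0).
\]
Choose $t$ so that $\alpha=\ell tu^2$ and $\beta=\ell^{1-m}tv^2$ are integral and one of them is a unit. Since $(tuv)^2=\ell^{m-2}\alpha\beta$, the matrix lies in $K$. So $x\alpha\equiv y\beta\pmod\ell$. Then $\alpha$ and $\beta$ are both units, $m$ is even, and $\alpha\beta$ is a square. Hence $xy$ is a residue, and the claim follows.

So $(\ell-1)/2$ of the nonzero components $F_{x,y}$ come from the newforms in $F$. Let $\pi_\ell$ be the local representation of one of these newforms. Consider its $K_0$-fixed vectors on which the upper unipotent elements of $K$ act by $\e(xb)$. In the Kirillov model \cite{JL}, such a vector is supported on one fixed coset of $1+\ell\Z_\ell$ and is constant there. These vectors therefore form at most a line, and each newform accounts for at most one $y$. Thus $(\ell-1)/2\le r$, a contradiction.
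\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Let $k$ be large in terms of $r$, and take $f$ as in Lemma \ref{cube}. Implied constants depend on $r$. Put
\[
C=9r+7,\qquad u=2C+4,\qquad X=k^{1/(u-1/2)}.
\]
Let $\mathcal P$ be the set of suitable primes in $(X,2X]$. By the divisor bound only $k^{o(1)}$ primes are unsuitable, so $|\mathcal P|\ge X^{1/2}$. Any product $\prod_{\ell\in\mathcal P}(1+O(1/\ell))$ is $\asymp1$.

For $\mathbf i\in\{0,1,2\}^{\mathcal P}$, let $a(\mathbf i)\in\Z$ be the sum of the $r_d$ over those $d$ with $v_\ell(d)=i_\ell$ for all $\ell\in\mathcal P$. Put
\begin{equation}\label{ab}
b(\mathbf j)=\sum_{\mathbf i}a(\mathbf i)\prod_{\ell\in\mathcal P}\ell^{-|i_\ell-j_\ell|}.
\end{equation}
In \eqref{order}, the factors $\gcd(c,p^i)^2/p^i$ for different primes $p$ are independent and have mean $1$. So the $\gamma$ with $\min(v_\ell(c),2)=j_\ell$ for all $\ell\in\mathcal P$ contribute
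\[
\frac{b(\mathbf j)}{24}\prod_{j_\ell\ne1}\frac{\ell}{\ell+1}\prod_{j_\ell=1}\frac{\ell-1}{\ell+1}
\]
to $\langle\nu_F\rangle=k/12$. Hence $b\ge0$ and $\sum b(\mathbf j)\asymp k$.

By Lemma \ref{end}, the $\mathbf j$ with $j_\ell=2$ contribute $O(X^C)$ to this sum. So do those with $j_\ell=0$: apply the lemma to $\prod\eta(N'z/d)^{r_d}$, where $N'=\lcm(N,\prod_{\mathcal P}\ell^2)$. With $\mathbf 1=(1,\dots,1)$ we obtain
\[
\sum_{\mathbf j\ne\mathbf 1}b(\mathbf j)\ll X^{C+1},\qquad b(\mathbf 1)\asymp k.
\]

The inverse of the transformation \eqref{ab} is the tensor product of the matrices
\[
\frac1{\ell^2-1}\begin{pmatrix}\ell^2&-\ell&0\\-\ell&\ell^2+1&-\ell\\0&-\ell&\ell^2\end{pmatrix},
\]
whose absolute column sums are at most $(\ell+1)/(\ell-1)$. Let $a'$ be the inverse transform of the function equal to $b(\mathbf1)$ at $\mathbf 1$ and to $0$ elsewhere. Then
\[
\sum_{\mathbf i}|a(\mathbf i)-a'(\mathbf i)|\ll X^{C+1}.
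\]
If $\mathbf i$ has $u$ entries equal to $0$ and all others equal to $1$, then $|a'(\mathbf i)|\asymp kX^{-u}=X^{-1/2}$. Since $a(\mathbf i)$ is an integer, this $\mathbf i$ contributes $\gg X^{-1/2}$ to the last sum. There are $\gg X^{u/2}=X^{C+2}$ such $\mathbf i$. Thus $X^{C+3/2}\ll X^{C+1}$, which bounds $X$ and hence $k$.
\end{proof}

\section{The Level of an Eta-Quotient with Few Newforms}

\begin{theorem}\label{level}
For each integer $k\ge1$ there are $\delta>0$ and $N_0$ such that every primitive holomorphic eta-quotient of weight $k$ and level $N>N_0$ has $\new(f)\ge N^\delta$.
\end{theorem}

Mersmann's theorem \cite{Me,Bh} states that in each weight, integral or not, only finitely many primitive holomorphic eta-quotients fail to be a product of two nonconstant holomorphic ones. Hence
\begin{equation}\label{mers}
F(z)=\prod_{i=1}^sG_i(d_iz),\qquad s\le2k,\qquad\gcd(d_1,\dots,d_s)=1,
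\end{equation}
where the $G_i$ belong to a finite set, depending only on $k$, of holomorphic forms of positive weight. They are eta-quotients in $24z$. Let $M$ be a sufficiently divisible common multiple of their levels, and put $L=M\lcm(d_i)$. Then $F$ has level $L$, and $L\ge N$. Each value of $L$ arises from finitely many $f$.

In this section implied constants depend only on $k$, and $L$ is large. The Hecke operators $T_n$ always have $(n,L)=1$.

\begin{lemma}\label{eiscount}
If $E$ is the Eisenstein part of $F$, the forms $T_nE$ span a space of dimension $L^{o(1)}$.
\end{lemma}

\begin{proof}
Let $C(\gamma)$ be the constant term of $F|\gamma$. By \eqref{mers}, $C(\gamma)^2$ is a rational multiple of a product of constant terms of the forms $G_i^2$, so it lies in $\Q(\zeta_M)$. With $m=2|(\Z/M\Z)^\times|$, every $\sigma_u^m$ therefore fixes $C$. The $m$th powers have index $L^{o(1)}$ in $(\Z/L\Z)^\times$, so the function $C$ has $L^{o(1)}$ conjugates. By \eqref{hecke}, the constant term function of $T_nF$ lies in their span. It determines $T_nE$.
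\end{proof}

\begin{proposition}\label{key}
There are $\delta_1=\delta_1(k)>0$ and $Y$ with $L^{\delta_1}\le Y\le L$ such that one of the following holds.
\begin{enumerate}
\item[(i)] After $O(\log L)$ primes are discarded, the forms $T_\ell F$ for primes $\ell\in(Y,2Y]$ are linearly independent.
\item[(ii)] $F$ is a product of two holomorphic eta-quotients of theta type, and the forms $T_nF$ span a space of dimension at least $Y$.
\end{enumerate}
\end{proposition}

The span of the $T_nF$ has dimension at most $\new(f)+L^{o(1)}$, by Lemma \ref{eiscount}. So the proposition implies Theorem \ref{level}. Its proof occupies the rest of this section.

\subsection*{A cusp at which one factor dominates}
Take $M$ so divisible that, for every $G$ in the finite set and $\gamma\in\SL(\Z)$, the form $(G|\gamma)(Mz)$ is a constant multiple of
\[
g=q^{o}\hat g,\qquad\hat g=1+\sum_{e\ge1}b(e)q^e,\qquad o\in\Z_{\ge0},\quad b(e)\in\Z[\zeta_M].
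\]
This is possible because each $\eta(tz)|\gamma$ is a multiple of $\eta$ composed with an affine map. Only finitely many $g$ occur, and they are holomorphic forms of bounded level. By \eqref{galois} applied to $G^2$, they are permuted by Galois conjugation. So all conjugates of $b(e)$ are $\ll e^{O(1)}$.

Put $\Delta(a,b)=ab/\gcd(a,b)^2$. This satisfies $\Delta(a,c)\le\Delta(a,b)\Delta(b,c)$. Choose an index $\rho$. Since $G_\rho$ has positive weight, it vanishes at a cusp $1/c_\rho$ with $c_\rho\mid M$. Put $c=c_\rho d_\rho$ and $\gamma=\mat10c1$, and write
\[
\mat{d_i}001\gamma=\gamma_i\mat{a_i}{b_i}0{d_i/a_i},\qquad\gamma_i\in\SL(\Z),\quad a_i=\gcd(d_i,c).
\]
With $x_i=a_i^2/(Md_i)$, $\beta_i=a_ib_i/(Md_i)$, and $g_i$ attached to $G_i|\gamma_i$, we get
\begin{equation}\label{expansion}
F|\gamma=\text{const}\cdot q^h\prod_i\hat g_i(x_iz+\beta_i),\qquad h=\sum_io_ix_i\ge x_\rho .
\end{equation}
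Here $x_i=c/(M\Delta(d_i,c))$, so
\begin{equation}\label{scales}
x_\rho/x_i=\Delta(d_i,c)/c_\rho\asymp\Delta(d_i,d_\rho).
\end{equation}
The matrix $\gamma_i^{-1}\mat{d_i/d_j}001\gamma_j$ is upper triangular. It is proportional to a primitive integral matrix of determinant $\Delta(d_i,d_j)$. Therefore
\begin{equation}\label{affine}
d(x_iz+\beta_i)=a(x_jz+\beta_j)+b/M,\qquad \gcd(a,b,d)=1,\quad ad=\Delta(d_i,d_j),
\end{equation}
for some integers $a,b,d$ with $a,d>0$.

By \eqref{hecke}, we have the following criterion. If $\varepsilon\le1$ and $n$ divides an exponent of $F|\gamma$ not exceeding $(1+\varepsilon)h$, then
\begin{equation}\label{crit}
h/n\le\nu_{T_nF}(\gamma)\le(1+\varepsilon)h/n.
\end{equation}
Indeed, the terms of \eqref{hecke} with $u>1$ have exponents at least $4h/n$. Forms with distinct orders are linearly independent, so our task is to find such exponents.

\subsection*{Clusters}
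Call $\mathbf u\in\Z^s$ a \emph{relation} if $\mathbf u\cdot\mathbf x=0$ and $\mathbf u\cdot\boldsymbol\beta\in\Z$. Let $\Lambda(Y)\subset\Q^s$ be spanned by the relations with entries at most $Y$ in absolute value.

Let $A$ be a large constant depending on $k$. From now on, the exponents in bounds $Y^{O(1)}$ do not depend on $A$, and $A$ is chosen larger than a suitable multiple of all of them. By the pigeonhole principle there is $Y=L^{A^{-t}}$, with $1\le t\ll1$, such that for every choice of $\rho$:
\begin{itemize}
\item $\Lambda(Y)=\Lambda(Y^A)$, and we denote this space by $\Lambda$;
\item no $\Delta(d_i,d_j)$ and no $x_i/x_j$ lies in $(Y,Y^A]$.
\end{itemize}
The condition $\Delta(d_i,d_j)\le Y$ is then an equivalence relation on the indices. Its classes, the \emph{clusters}, do not depend on $\rho$. There are at least two of them, since $L/M\le\prod_{i,j}\Delta(d_i,d_j)$.

Let $v_i$ be the image of the $i$th basis vector in $\Q^s/\Lambda$. The linear form $\mathbf x$ descends to this quotient and is positive on each $v_i$. We claim that \emph{$v_i$ and $v_j$ are proportional exactly when $i$ and $j$ lie in the same cluster}. In one direction, \eqref{affine} gives a relation with entries $Md$ and $-Ma$. Conversely, if $v_i$ and $v_j$ are proportional, Cramer's rule gives a nonzero relation supported on $\{i,j\}$ with entries $Y^{O(1)}$. Since $\gcd(a,b,d)=1$ in \eqref{affine}, any such relation is an integral multiple of $(d,-a)$. Hence $\Delta(d_i,d_j)\le Y^{O(1)}$, and so it is at most $Y$.

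For a union $J$ of clusters put
\[
\Pi_J=\prod_{i\in J}\hat g_i(x_iz+\beta_i),\qquad m_J=\min_{i\in J}x_i .
\]
Let $I$ be a cluster. By \eqref{affine} there is a variable $w=\xi_Iz+\theta$ such that $x_iz+\beta_i=u_iw+\theta_i$ for $i\in I$. Here the positive integers $u_i$ and the denominators of the $\theta_i$ are $Y^{O(1)}$. Thus
\[
\Theta_I(w)=\prod_{i\in I}g_i(u_iw+\theta_i)
\]
is a holomorphic form of positive weight on $\Gamma_1(Q)$, for some $Q\le Y^{O(1)}$. It is a $\GL^+(\Q)$-translate of $\prod_{i\in I}G_i(d_iz)$. With $o_I=\sum_{i\in I}u_io_i$, the exponents of $\Pi_I$ are the numbers $(n-o_I)\xi_I$, where $n$ runs over the exponents of $\Theta_I$.

The next lemma controls cancellation between different clusters.

\begin{lemma}\label{peel}
Every nonempty union $J$ of clusters contains a cluster $I$, with $m_I\le Ym_J$, that has the following property. Put $J'=J\setminus I$. Let $\alpha$ be $0$ or an exponent of $\Pi_{J'}$ with $\alpha\le Y^{O(1)}m_{J'}$. Then there is a set $T$ of $Y^{O(1)}$ nonzero integers of size $L^{O(1)}$, empty if $\alpha=0$, such that
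\[
\alpha+(n-o_I)\xi_I\quad\text{is an exponent of }\Pi_J
\]
whenever $n\le Y^{O(1)}$ is an exponent of $\Theta_I$ and no $n+\tau$ with $\tau\in T$ is. The set $T$ does not depend on the bound for $n$.
\end{lemma}

\begin{proof}
If $J$ is one cluster there is nothing to prove. Otherwise let $J_0=\{i\in J:x_i\le Ym_J\}$. This is a union of clusters, and $x_i>Y^Am_J$ for the other $i\in J$. The $v_i$ with $i\in J_0$ generate a pointed cone. Let $I$ be the cluster lying on one of its extreme rays. There is a linear form $\lambda$ on $\Q^s/\Lambda$ that vanishes on the $v_i$ with $i\in I$ and is at least $1$ on those with $i\in J_0\setminus I$. By Cramer's rule we may assume that these values are at most some $\lambda_0$ with $1\le\lambda_0\le Y^{O(1)}$.

Expand $\Pi_J$ as a sum over tuples $(\mathbf f,\mathbf f')$ of nonnegative integers, indexed by $I$ and $J'$. Put $H=\alpha/m_{J'}$, which is $0$ or at least $1$. Call $\mathbf f'$ \emph{tame} if the sum $|\mathbf f'|$ of its entries is at most $2\lambda_0H$. Let $T$ consist of the nonzero integers of the form $(\alpha-\mathbf f'\cdot\mathbf x)/\xi_I$ with $\mathbf f'$ tame.

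Consider the coefficient of $\Pi_J$ at $\alpha+(n-o_I)\xi_I$. The tuples with $\mathbf f'\cdot\mathbf x=\alpha$ have $|\mathbf f'|\le H$. They contribute a product $S$ of nonzero coefficients of $\Pi_I$ and $\Pi_{J'}$. The other tame tuples contribute $0$, by the hypothesis on $n+\tau$. Let $S'$ be the contribution of the tuples that are not tame.

If $J_0=I$, then $(n-o_I)\xi_I<m_{J'}$. So every tuple that occurs has $|\mathbf f'|<H+1$ and is tame. Hence $S'=0$.

If $J_0\ne I$, then $m_{J'}\le Ym_J$. So all tuples that occur are supported on $J_0$ and have entries $Y^{O(1)}$. Let $\mathbf u$ be the difference between a tuple in $S'$ and a tuple in $S$. Then $\mathbf u\cdot\mathbf x=0$ and $\lambda(\mathbf u)>0$, so no nonzero multiple of $\mathbf u$ lies in $\Lambda(Y^A)$. Hence the root of unity $\e(\mathbf u\cdot\boldsymbol\beta)$ has order greater than $Y^{A/2}$.

Let $\operatorname{tr}$ denote the average over Galois conjugates. For a root of unity $\zeta$ of order greater than $Y^{A/2}$, we have $\operatorname{tr}(\zeta\zeta_M^j)\ll Y^{-A/4}$. The product $\bar SS'$ is a sum of $Y^{O(1)}$ such roots, with coefficients in $\Z[\zeta_M]$ whose conjugates are $Y^{O(1)}$. So $|\operatorname{tr}(\bar SS')|<1$. But $S$ is a nonzero cyclotomic integer, so $\operatorname{tr}(\bar SS)\ge1$. Therefore $S+S'\ne0$.
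\end{proof}

\subsection*{Exponents divisible by a given prime}
Let $I_0$ be the cluster of $\rho$, and let $J$ be its complement. By \eqref{affine} and \eqref{scales},
\[
m_{I_0}\ge x_\rho/Y,\qquad x_j\ll x_\rho Y^{-A}\quad(j\in J).
\]
Any exponent $\alpha<m_{I_0}$ of $\Pi_J$ gives the exponent $h+\alpha$ of $F|\gamma$, by \eqref{expansion}. If $\alpha\le Y^{O(1)}\max_{j\in J}x_j$, then $\alpha<m_{I_0}$ and $\alpha\le Y^{-2}h$. So by \eqref{crit}, alternative (i) holds if, for all but $O(\log L)$ primes $\ell\in(Y,2Y]$, we can find such an $\alpha$ with $\ell$ dividing $h+\alpha$.

Below we meet boundedly many nonzero rational numbers with numerator and denominator $L^{O(1)}$. We discard the primes dividing these, $L$, or the levels $Q$. Let $I\subset J$ be given by Lemma \ref{peel}, and put $\xi=\xi_I$ and $h'=h-o_I\xi>0$.

\emph{Case 1: $\Theta_I$ is not thin.} By Lemmas \ref{thin} and \ref{classes}, $\Theta_I$ has an exponent $n\le Y^{O(1)}$ with $n\equiv-h'/\xi\pmod\ell$. By Lemma \ref{peel}, $(n-o_I)\xi$ is an exponent of $\Pi_J$, and $\ell$ divides $h'+n\xi$. So (i) holds.

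\emph{Case 2: $\Theta_I$ is thin and $J'\ne\emptyset$.} Let $I'\subset J'$ be given by Lemma \ref{peel}. Put $\xi'=\xi_{I'}$ and $h''=h'-o_{I'}\xi'>0$. Let $n_1,n_1'\le Y^{O(1)}$ be positive exponents of $\Theta_I$ and $\Theta_{I'}$. The congruence
\[
h''+n_1\xi u^2+n_1'\xi'u'^2\equiv0\pmod\ell
\]
has at least $\ell-1$ solutions, so it has one with $u,u'$ units. By Lemma \ref{classes}, $\Theta_{I'}$ has an exponent $n'\le Y^{O(1)}$ with $n'\equiv n_1'u'^2\pmod\ell$. By Lemma \ref{peel}, $\alpha=(n'-o_{I'})\xi'$ is an exponent of $\Pi_{J'}$.

Let $T$ be the set attached to $I$ and $\alpha$. Choose a prime $t\asymp Y(|T|+1)$ not dividing $Q\ell n_1$. Lemma \ref{classes}, with modulus $t\ell$, gives at least $(t-1)/2$ exponents $n\le Y^{O(1)}$ of $\Theta_I$ with $n\equiv n_1u^2\pmod\ell$.

If $n+\tau$ is also an exponent, then $a'y'^2-ay^2=\tau$, where $n=ay^2$ and $a,a'\mid Q$. For $\tau\ne0$ such an equation has $L^{o(1)}$ solutions of size $L^{O(1)}$, by the divisor bound in quadratic fields. So only $|T|L^{o(1)}$ values of $n$ are excluded, and some $n$ survives. By Lemma \ref{peel}, $\alpha+(n-o_I)\xi$ is an exponent of $\Pi_J$. Since $\ell$ divides $h''+n\xi+n'\xi'$, alternative (i) holds again.

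\subsection*{Two clusters of theta type}
It remains to treat the case where there are exactly two clusters and $\Theta_I$ is thin for every choice of $\rho$. Then both products $\prod_{i\in I}G_i(d_iz)$ are of theta type, which is the first part of (ii).

Now $J=I$. Put $D=x_\rho/\xi\gg Y^A$. By \eqref{scales}, $c_\rho D$ is an integer. By \eqref{affine}, $h'/x_\rho$ has numerator and denominator $Y^{O(1)}$. Let $n_1\le Y^{O(1)}$ be a positive exponent of $\Theta_I$. Then the imaginary quadratic field $\mathbb K=\Q(\sqrt{-n_1h'/\xi})$ has discriminant of size at most $DY^{O(1)}$.

Let $R\le L^{O(1)}$ be the product of this discriminant, $L$, $Q$, $n_1$, and the numerators and denominators of $h'$ and $\xi$. Put $X=D^{0.3}$. Call $t\le X$ \emph{good} if it is squarefree, prime to $R$, and composed of primes that split in $\mathbb K$.

For good $t$, the number $-h'/\xi$ is congruent modulo $t$ to $n_1$ times the square of a unit. By Lemma \ref{classes}, $\Theta_I$ has an exponent $n\ll Q^2X^3$ with $t$ dividing $h'+n\xi$. Moreover $n\xi\ll Q^2D^{-0.1}x_\rho$, which is less than $m_{I_0}$. So \eqref{crit} holds for $T_tF$ with $\varepsilon=D^{-0.09}$.

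Let $\psi$ be the character of $\mathbb K$. Burgess's bound gives, for some absolute $\delta_2>0$,
\[
\sum_{n\le X}\sum_{d\mid n}\psi(d)=L(1,\psi)X+O(X^{1-\delta_2}),
\]
because $X$ exceeds the $0.29$th power of the conductor \cite[Proposition 3.1]{Po}. By Siegel's theorem and the divisor bound, $XD^{-o(1)}$ integers $n\le X$ are norms of ideals. Each has the form $tab^2$ with $t$ good and $a\mid R$. At most $XD^{-0.01+o(1)}$ of them have $ab^2>D^{0.02}$. Hence there are at least $XD^{-0.03}$ good $t$.

Among them we can choose $D^{0.05}\ge Y$ that differ pairwise by more than $\varepsilon X$. By \eqref{crit}, the corresponding $T_tF$ have distinct orders. This completes the proof of Proposition \ref{key}, and of Theorem \ref{level}. \qed

\section{Lambert Series and Representations by Diagonal Quadratic Forms}

\begin{theorem}\label{main}
For every $r\ge0$, only finitely many primitive holomorphic eta-quotients of positive integral weight satisfy $\new(f)\le r$. In particular, only finitely many primitive eta-quotients are modular Lambert series \eqref{lambert}.
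\end{theorem}

\begin{proof}
Theorem \ref{weight} leaves finitely many weights. In each of them, Proposition \ref{key} and Lemma \ref{eiscount} bound $L$, and so leave finitely many products \eqref{mers}.
\end{proof}

\begin{corollary}
Consider the forms $a_1x_1^2+\dots+a_{2k}x_{2k}^2$, where $k\ge1$ is arbitrary and the $a_i$ are positive integers with no common factor. For each $r$, only finitely many of them have a theta series equal to an Eisenstein series plus a combination of rescalings of $r$ newforms. For fixed $k$ and large $\max a_i$, at least $(\max a_i)^\delta$ newforms are needed. The same holds with triangular numbers in place of squares.
\end{corollary}

\begin{proof}
Up to a power of $q$, the generating functions are
\[
\prod_i\frac{\eta(2a_iz)^5}{\eta(a_iz)^2\eta(4a_iz)^2}\qquad\text{and}\qquad\prod_i\frac{\eta(2a_iz)^2}{\eta(a_iz)} .
\]
For a prime $p$, the least $a_i$ not divisible by $p$ has $r_{a_i}\ne0$, so these eta-quotients are primitive. Their level is at least $\max a_i$, and the $a_i$ can be read off from them in increasing order. Apply Theorems \ref{main} and \ref{level}.
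\end{proof}

The following question was settled for prime power levels in \cite{AA}.

\begin{corollary}
Up to rescaling and taking powers, only finitely many eta-quotients $f$ of weight $0$ have a derivative that is a nonzero constant multiple of an eta-quotient.
\end{corollary}

\begin{proof}
Let $f$ be primitive. The function $f'/f$ is a multiple of $\sum dr_dE_2(dz)$, a holomorphic Eisenstein series. By Theorem \ref{main}, it is a multiple of $g(tz)$ with $g$ in a finite set. So its exponents are multiples of $t'=t/\gcd(t,24)$. If some $d$ with $r_d\ne0$ were not a multiple of $t'$, the least such $d$ would be an exponent of $f'/f$. Hence $t'=1$ and $t\mid24$. This leaves finitely many possibilities for the vector $(r_d)$ up to proportionality.
\end{proof}

\section{Lacunary Eta-Quotients}

A series is \emph{lacunary} if its exponents have density zero. By Serre \cite[Th\'eor\`eme 17]{Se81}, a holomorphic form of integral weight $k\ge2$ is lacunary exactly when it is a combination of CM cusp forms. The products $\eta(az)^3\eta(bz)$ and $\eta(az)^3\eta(bz)^3$ are theta series of binary forms with harmonic polynomials. They give infinitely many primitive examples in weights $2$ and $3$.

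In this section only, we use the following statement.
\begin{equation}\label{qrh}
\text{For some $\sigma_0<1$, no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\sigma_0$.}
\end{equation}
It is proved, with $\sigma_0=7/8$, in the 2026 preprint \cite{OAI}, which we have not independently checked.

\begin{theorem}\label{lac}
Assume \eqref{qrh}, and fix an integer $k\ge2$. Consider the primitive holomorphic eta-quotients of weight $k$ whose cuspidal part is a combination of CM forms; these include all the lacunary ones. All but finitely many of them are products of two eta-quotients of theta type. In particular, there are only finitely many when $k\ge4$.
\end{theorem}

\begin{proof}
We show that alternative (i) of Proposition \ref{key} fails for large $L$. There are $L^{o(1)}$ real characters $\psi$ modulo $L$. By \eqref{qrh} and the explicit formula,
\[
\sum_{Y<\ell\le2Y}\psi(\ell)\log\ell\ll Y^{\sigma_0}\log^2L
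\]
for each nonprincipal $\psi$. By orthogonality, $YL^{-o(1)}$ primes $\ell\in(Y,2Y]$ satisfy $\psi(\ell)=\psi(-1)$ for every real $\psi$.

Such a prime is inert in each imaginary quadratic field whose discriminant divides $L$. So $T_\ell$ annihilates every CM form of level $L$, and $T_\ell F=T_\ell E$. By Lemma \ref{eiscount} these forms span a space of dimension $L^{o(1)}$, which contradicts (i). Hence (ii) holds. Finally, forms of theta type have weight at most $3/2$.
\end{proof}

\section{Outlook}

Theorem \ref{main} does not produce the list of identities. Its only ineffective ingredient is Siegel's theorem, which enters only for products of two forms of theta type, but the remaining constants are very large. An explicit list for $r=0$ would be of real interest. Some bounds are small: if an eta-quotient is an Eisenstein series of level prime to $\ell\ge5$, then $T_\ell\equiv U$ acts invertibly on the reductions of the Eisenstein space, and the argument of Lemma \ref{eis} gives $k\le\ell+1$. We know no example of weight greater than $4$.

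Three further questions remain. We have not treated half-integral weight, where class numbers take the place of divisor sums. Theorem \ref{lac} is not uniform in $k$, and it would be good to know whether the weight of a lacunary eta-quotient is bounded; $\eta^{26}$ has weight $13$. Lastly, for quotients of general theta functions, Ramanujan's ${}_1\psi_1$ and Bailey's ${}_6\psi_6$ summations give infinite families of Lambert series identities. One may ask whether finitely many such families account for all but finitely many identities.

\end{document}
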